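\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate,longtable}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\LL}{{\mathbb{L}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Uch}{\operatorname{Uch}}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\eps=\epsilon
\let\ze=\zeta
\let\la=\lambda
\let\de=\delta
\let\om=\omega
\let\vhi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}

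\title[Families and Rouquier blocks for spetses]{Recovering families from
 Rouquier blocks\\ for spetses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malle has shown that every Rouquier block of every relative Hecke algebra of a
simple spets lies in a single family of unipotent characters, and has suggested
that the families might be the finest partition with this property. We determine
this finest partition for all simple spetses. It consists of the families for
$G(m,m,n)$, and for $G(m,1,n)$ when $m$ is a prime power. For other $m$ the
exceptions are indexed by the idempotents of $\ZZ/m\ZZ$. For the primitive
groups, apart from one family of $G_{14}$, the number of parts of a non-trivial
family is $|Z(W)|/\gcd(|Z(W)|,a+A)$.
\end{abstract}


\maketitle

\section{Introduction}   \label{sec:intro}

Lusztig's families of characters of a Weyl group are the blocks of its
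Iwahori--Hecke algebra over a suitable localisation of $\ZZ[v,v^{-1}]$, by a
theorem of Rouquier \cite{Ro99}. These \emph{Rouquier blocks} make sense for all
cyclotomic Hecke algebras, and were studied in this generality by Brou\'e--Kim
\cite{BK02}, Malle--Rouquier \cite{MR03} and Chlouveraki \cite{Ch08,Ch10}. Since
each $\Phi$-Harish-Chandra series of a spets $\GG=(V,W\vhi)$ is parametrised by
the characters of such an algebra, each cyclotomic polynomial $\Phi$ partitions
the set $\Uch(\GG)$ of unipotent characters into Rouquier blocks. Every one of
these blocks lies in a single family. This was proved in \cite[Thm~6.1]{MR03}
for finite reductive groups, and it is part of the main theorem of Malle's recent
paper \cite{Ma26} for all simple spetses.

The converse fails for individual series: contrary to Axiom~4.33 of
\cite{BMM14}, a family may meet a series in several blocks
\cite[Exmp.~5.2]{Ma26}. The first open problem in \cite[\S6]{Ma26} asks whether
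it holds when all $\Phi$ are used at once. Call two unipotent characters
\emph{linked} if they lie in a common Rouquier block for some $\Phi$, and call
the classes of the equivalence relation so generated \emph{linkage classes}.
Malle's theorem says that families are unions of linkage classes, and the
question is whether they are single classes.

We determine the linkage classes of all simple spetses. For symmetric groups all
families are singletons. For the other infinite series, unipotent characters are
labelled by symbols with $m$ rows, and families by multisets of entries.

\begin{thmA}   \label{thm:imprim}
 Let $\GG$ be a simple spets with $W=G(m,1,n)$ or $G(m,m,n)$, $m\ge2$. Every
 family $\cF$ of $\GG$ is a single linkage class, except in the following case.
 The group is $G(m,1,n)$, and the multiplicities $k_1,\ldots,k_t$ of those
 entries of $\cF$ that occur fewer than $m$ times are pairwise orthogonal
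 idempotents of $\ZZ/m\ZZ$, with $t\ge2$. Then $\cF$ consists of
 $$\frac1m\prod_{j=1}^t\binom{m_j}{k_jm_j/m},\qquad m_j:=m/\gcd(m,k_j),$$
 classes with one element, and one further class.
\end{thmA}

Let $a$ and $A$ be the common order at $x=0$ and the common degree of the degree
polynomials in a family $\cF$, and put
$$\pi(\cF):=\frac{|Z(W)|}{\gcd(|Z(W)|,a+A)}.$$

\begin{thmA}   \label{thm:prim}
 Let $\GG$ be a simple spets with $W$ one of $G_4,\ldots,G_{37}$, and let $\cF$
 be a family with $|\cF|>1$. Then $\cF$ is the union of exactly
 $\pi(\cF)\in\{1,2,3\}$ linkage classes, which are permuted transitively by
 Ennola $d$-ality. The only exception is the family of $G_{14}$ with
 $(a,A)=(9,27)$, which consists of two classes, of sizes $5$ and~$4$.
\end{thmA}

This gives a complete answer to Malle's question.

\begin{corA}   \label{cor:main}
 The families of a simple spets are its linkage classes if and only if $W$ is a
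 symmetric group, $G(m,m,n)$, $G_4$, $G_{25}$, $F_4$, $E_6$, or a group
 $G(m,1,n)$ without a family as in Theorem~\ref{thm:imprim}. The last condition
 holds for all $n$ if $m$ is a prime power, and for only finitely many $n$
 otherwise. Among Lusztig's families for simple finite reductive groups, exactly
 the three exceptional ones in types $E_7$ and $E_8$ are not linkage classes.
\end{corA}

In Section~\ref{sec:link} we collect the results we use and construct an
invariant of linkage classes, which explains the number $\pi(\cF)$.
Section~\ref{sec:inf} gives a uniform proof of Theorem~\ref{thm:imprim}, leaving
aside two exceptional twistings. These, and Theorem~\ref{thm:prim}, are dealt
with in Section~\ref{sec:prim}. That part is a case analysis resting on the
published parameters and families. It can be checked by hand from the data in
Section~\ref{sec:tab}.

\section{Linkage classes}   \label{sec:link}

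We follow the terminology of \cite{BMM14,Ma26}. We write $\mu_n$ for the group of
$n$th roots of unity, $\ze_n=\exp(2\pi\sqrt{-1}/n)$, $\om=\ze_3$, $I=\ze_4$ and
$Z=Z(W)$, viewed as a group of scalars. A \emph{block} is always a Rouquier block.

\subsection{Series and blocks}
Let $\eta$ be a root of $\Phi$. We refer to $\Phi$-Harish-Chandra series as
\emph{$\eta$-series}. By \cite[Thm~2.1]{Ma26}, the members $\rho_\chi$ of the
series above $(\LL,\la)$ are indexed by $\chi\in\Irr(\cH_\GG(\LL,\la))$, and
\begin{equation}   \label{eq:HL}
 \Deg(\rho_\chi)=\pm\Deg(\la)\,\frac{|\GG|_{x'}}{|\LL|_{x'}}\,S_\chi^{-1}.
\end{equation}
The Schur element $S_\chi$ specialises to $|W_\GG(\LL,\la)|/\chi(1)$ at $x=\eta$.
Blocks are taken over the Rouquier ring
$R=\ZZ_K[v^{\pm1},(v^n-1)^{-1}_{n\ge1}]$, where $v$ is a root of $\eta^{-1}x$ and
$K$ is large enough.

For $\rho\in\Uch(\GG)$ let $H_\rho$ be the monic polynomial, prime to $x$, that is
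proportional to $|\GG|/\Deg(\rho)$ up to a power of $x$. Let $h_\rho(\eta)$ be the
multiplicity of $\eta$ as a root of $H_\rho$. By~\eqref{eq:HL}, $H_{\rho_\chi}$
equals $H_\la S_\chi$ up to a monomial, so $h_{\rho_\chi}(\eta)$ is the
multiplicity of $\eta$ in $|Z\LL|$. In particular, in a simple spets $\rho$ is
cuspidal at $\eta$ if and only if $h_\rho(\eta)=0$. For regular $\eta$, the series
above a torus is
$$\cP(\eta)=\{\rho\mid\Deg(\rho)(\eta)\ne0\}.$$

We use the following facts about a simple spets.
\begin{enumerate}[(F1)]
\item Every block lies in one family \cite[Thm~5.1]{Ma26}.
\item For a root of unity $z$ there is an Ennola bijection
 $E_z:\Uch(\GG)\to\Uch(\GG_z)$ with
 $\Deg(E_z\rho)(x)=\pm\Deg(\rho)(z^{-1}x)$. It maps series to series and changes
 the parameters by an automorphism of $R$ \cite[Thm~4.1]{Ma26}, so it maps blocks
 to blocks. The same holds for Galois conjugation and, for involutive spetses, for
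 Alvis--Curtis duality \cite[Thm~3.1]{Ma26}. If $z\in Z$ then $\GG_z=\GG$.
\item If $\GG$ is split and primitive, every family meets $\cP(1)$ in exactly one
 block \cite{Ro99,MR03,BMM14}.
\item For a block $B$, the leading coefficient of $\sum_{\chi\in B}\chi(1)/S_\chi$
 is an algebraic integer. Indeed this sum is the value of the canonical
 symmetrising form on the block idempotent, so it lies in $R$. (The form is now
 known to exist in all cases \cite{CCPP26}.)
\end{enumerate}

Suppose that $W_\GG(\LL,\la)$ is cyclic, so that
$\cH_\GG(\LL,\la)=R[T]/\prod_i(T-u_i)$ with $u_i=\alpha_ix^{e_i}$ and $\alpha_i$
roots of unity. Then, up to a monomial,
\begin{equation}   \label{eq:cyc}
 H_{\rho_i}=H_\la\prod_{j\ne i}(u_i-u_j),
\end{equation}
and $a(\rho_i)+A(\rho_i)+|W_\GG(\LL,\la)|\,e_i$ does not depend on $i$. The blocks
are generated by the pairs $\{i,j\}$ for which $u_i-u_j$ is not a unit of $R$,
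that is, for which $e_i=e_j$ and $\alpha_i/\alpha_j$ has prime power order.

\subsection{An invariant}
The non-zero roots of $\Deg(\rho)$ are roots of unity. So there is a unique
$\eps(\rho)\in\CC^\times$ with
$$\overline{\Deg(\rho)}(x^{-1})=\eps(\rho)\,x^{-a-A}\Deg(\rho)(x).$$
This is the semi-palindromicity familiar from \cite{BMM99}.

\begin{lem}   \label{lem:eps}
 The function $\eps$ is constant on linkage classes, and
 $\eps(E_z\rho)=z^{a+A}\eps(\rho)$ for $z\in Z$. Hence an Ennola stable family
 $\cF$ contains at least $\pi(\cF)$ linkage classes.
\end{lem}

\begin{proof}
Let $\rho_\chi,\rho_\psi$ lie in one block of an $\eta$-series and put
$f=\Deg(\rho_\chi)/\Deg(\rho_\psi)$. By (F1) both characters have the same $a+A$,
so $\bar f(x^{-1})=\eps(\rho_\chi)\eps(\rho_\psi)^{-1}f(x)$. By~\eqref{eq:HL},
$f(\eta)=\pm\chi(1)/\psi(1)$ is real and non-zero. Setting $x=\eta$ gives
$\eps(\rho_\chi)=\eps(\rho_\psi)$. The second claim follows by substituting
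$z^{-1}x$ for $x$. Finally, $z^{a+A}$ has order $\pi(\cF)$ when $z$ generates $Z$.
\end{proof}

\section{The infinite series}   \label{sec:inf}

Fix $m\ge2$ and a primitive $m$th root of unity $\ze$. For a prime $p$ let $P_p$
be the Sylow $p$-subgroup of $\ZZ/m\ZZ$.

\subsection{Symbols and blocks}
We recall the results of \cite[\S\S3, 4, 6]{Ma95} in a convenient form. A
\emph{symbol} is a finite set $S$ of cells $(i,l)\in\ZZ/m\ZZ\times\NN$. Its
\emph{columns} are the sets $A_l=\{i\mid(i,l)\in S\}$, so $|A_l|$ is the
multiplicity of the entry $l$. Let $\sigma(S)\in\ZZ/m\ZZ$ be the sum of the
elements of all columns. Symbols are taken up to \emph{shift} (inserting a full
column at level $0$) and \emph{rotation} (translating all columns simultaneously).

For $G(m,1,n)$ the unipotent characters correspond to the classes of symbols of
rank $n$ with $|S|\equiv1\pmod m$. Here rotations act freely, and for given $|S|$
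each class has a unique member with $\sigma(S)=0$. For $G(m,m,n)$, with $\vhi$
diagonal in $G(m,1,n)$, one takes $|S|\equiv0\pmod m$, with $\sigma(S)$ prescribed
by $\vhi$ and $|S|$. Such a symbol labels $s(S)$ characters, where $s(S)$ is the
order of its stabiliser under rotation. In both cases families are defined by the
column sizes. The only proviso is that, as in type $D_n$, the characters labelled
by a symbol with all columns full or empty are families by themselves.

Attach to the cell $(i,l)$ the monomial $\ze^ix^l$. Let $\eta$ be a root of unity
and $d$ the order of $\eta^m$. The fibres of $(i,l)\mapsto\ze^i\eta^l$ are called
\emph{runners}. There are $md$ of them, and the monomials on each form a geometric
progression with ratio $q=(\eta^{-1}x)^d$. Pushing the cells of $S$ down their
runners gives the \emph{$\eta$-core} $C$, and $S$ is determined by $C$ and an
$md$-multipartition, of size $r$ say. By \cite[Satz~3.14 and~6.10]{Ma95}, the
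$\eta$-series correspond to the classes of $\eta$-cores. For $G(m,1,n)$ the
relative Hecke algebra is the Ariki--Koike algebra $\cH_C$ of type $G(md,1,r)$
whose parameters are $q$ and, for each runner, the monomial of its first cell
outside $C$. For $G(m,m,n)$ it is the subalgebra $\cH_C'\subseteq\cH_C$ of type
$G(md,s(C),r)$. The characters labelled by $S$ then correspond to the constituents
of the restriction of the character of $\cH_C$ labelled by $S$.

The blocks of $\cH_C$ are generated by its \emph{$\fp$-blocks}, that is, the
blocks over the localisations of $R$ at the primes $\fp$ of $\ZZ_K$ (see
\cite[\S2.3]{Ch10}). The following is the description of \cite{LM07,Ch08},
translated into symbols.

\begin{prop}   \label{prop:blocks}
 Let $\fp$ lie over $p$. Two symbols with $\eta$-core $C$ lie in the same
 $\fp$-block of $\cH_C$ if and only if, for every $l$, their $l$th columns contain
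 the same number of elements from each coset of $P_p$.
\end{prop}

\begin{proof}
Over a field, with $q\ne1$ and non-zero parameters, two Specht modules of an
Ariki--Koike algebra lie in the same block if and only if their multipartitions
have the same multiset of residues \cite[Thm~2.11]{LM07}. In the group ring of the
group of monomials, let $[S]$ be the sum of the monomials of $S$, and $r(S)$ the
sum of the residues of its multipartition. Adding a node of residue $u$ moves a
cell from $uq^{-1}$ to $u$, so $[S]-[C]=(1-q^{-1})\,r(S)$. Reduction modulo $\fp$
identifies exactly those monomials whose quotient is $\ze^i$ with $i\in P_p$. As
$q$ still has infinite order modulo $\fp$, the element $1-q^{-1}$ is not a zero
divisor there. So the reductions of $r(S)$ and $[S]$ determine each other.
\end{proof}

\subsection{A connectivity result}
For each prime $p\mid m$ fix a generator $\de_p$ of $P_p$, and let
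$\de\in\{\pm\de_p\}$. A \emph{$\de$-step} on a subset $A\subseteq\ZZ/m\ZZ$ replaces
some $a\in A$ with $a+\de\notin A$ by $a+\de$. Such a step exists if and only if
$A$ is not $P_p$-invariant. Since the $\de_p$ generate $\ZZ/m\ZZ$, any two subsets
of the same size are joined by a sequence of steps. Call $A$ \emph{flexible} if it
is not $P_p$-invariant for any $p\mid m$. For example, the intervals
$\{1,\ldots,k\}$ with $0<k<m$ are flexible.

\begin{lem}   \label{lem:flex}
 If $A$ admits a $\de$-step, then it admits one whose result is flexible.
\end{lem}

\begin{proof}
Let $\de=\pm\de_p$. The result of a $\de$-step is never $P_p$-invariant. Suppose
the step at $a$ yields a set $A'$ that is $P_\ell$-invariant for some prime
$\ell\ne p$ dividing $m$, and put $y=\de_\ell$. Then $a+y\notin A$ and
$a+\de+y\in A$, so there is a $\de$-step on $A$ at some $b\in a+y+P_p$. We show that
its result $A''$ is flexible.

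The function $f=1_{A''}-1_{A'}$ is $1$ at $a$ and $b+\de$, is $-1$ at $a+\de$ and
$b$, and vanishes elsewhere. If $f$ were $P_\ell$-invariant, then $|P_\ell|=2$,
$b+\de=a+y$ and $b=a+\de+y$. This gives $2\de=0$, which is impossible as
$p\ne\ell$. So $A''$ is not $P_\ell$-invariant, even on the coset
$\Pi=a+P_p+P_\ell$. Now let $\ell'\ne p,\ell$ divide $m$. On $\Pi+\de_{\ell'}$ the
set $A''$ agrees with $A'$, so it is $P_\ell$-invariant there. Hence $A''$ is not
$P_{\ell'}$-invariant either.
\end{proof}

Fix $t\ge2$ and $0<k_1,\ldots,k_t<m$, and consider tuples $(A_1,\ldots,A_t)$ of
subsets with $|A_j|=k_j$. A \emph{move} consists of a $\de$-step in one component
and a $(-\de)$-step in another. It preserves the sum $\sigma$ of all elements. A
tuple is \emph{frozen} if it admits no move, that is, if for each $p$ at most one
component fails to be $P_p$-invariant.

\begin{prop}   \label{prop:conn}
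 Any two tuples which are not frozen and have the same $\sigma$ are joined by a
 sequence of moves.
\end{prop}

\begin{proof}
Write $\sim$ for being joined by moves. By Lemma~\ref{lem:flex}, a tuple that is not
frozen can be moved to one with a flexible component. By the same lemma, any step
in another component can then be completed to a move which keeps this component
flexible. So we may first make all components of both tuples flexible, and then
make them agree outside the first component. It remains to show that
$(A,B)\sim(A',B)$ whenever $B$ is flexible and $A,A'$ have the same sum.

We use a folding argument in the manner of \cite{St83}. For $k_1$-subsets write
$A\approx A'$ if $(A,B)\sim(A',B)$ for all flexible $k_2$-subsets $B$, and let $Y$
be the set of $\approx$-classes. Suppose that $A\approx A'$, and that $D,D'$ arise
from $A,A'$ by $\de$-steps. Given a flexible $B$, choose a $\de$-step from $B$ to a
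flexible $B'$. Then
$$(D,B)\sim(A,B')\sim(A',B')\sim(D',B),$$
so $D\approx D'$. Starting from an interval and using Lemma~\ref{lem:flex}, we
deduce that every class contains a flexible set. So $\de$-steps induce a
permutation $\theta_\de$ of $Y$, with inverse $\theta_{-\de}$. These permutations
generate a transitive group.

We have $\theta_{\de_p}^{|P_p|}=1$. Indeed, a flexible set meets some coset of
$P_p$ in a proper non-empty subset. Advancing each element of this subset to the
position of the next one takes $|P_p|$ steps in all, and restores the set.

Next let $\de,\de'$ belong to different primes, and let $A$ be flexible. We claim
that $\theta_\de$ and $\theta_{\de'}$ commute on the class of $A$. Choose a
$\de$-step at $a$ and a $\de'$-step at $b$. If $\{a,a+\de\}$ and $\{b,b+\de'\}$ are
disjoint, the steps can be made in either order. Otherwise $a=b$ or
$a+\de=b+\de'$, and passing to complements reduces the second case to the first.
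So let $a=b$. If $a+\de+\de'\notin A$, then $a$ can be moved there in both orders.
If $a+\de+\de'\in A$, then there is a $\de$-step inside $a+\de'+\langle\de\rangle$.
It is disjoint from the $\de'$-step at $a$ unless it starts at $a+\de'-\de$.
Symmetrically, we may assume that there is a $\de'$-step at $a+\de-\de'$. These
two steps are disjoint because $2\de\ne2\de'$. This proves the claim.

Thus $\de_p\mapsto\theta_{\de_p}$ defines a transitive action of $\ZZ/m\ZZ$ on $Y$.
The sum of elements is an equivariant map $Y\to\ZZ/m\ZZ$, so it is a bijection.
\end{proof}

\subsection{Linkage of symbols}

\begin{proof}[Proof of Theorem~\ref{thm:imprim}]
By \cite[Prop.~3.13]{BMM99} and (F2) we may assume that $\vhi$ is as above, unless
$\GG$ is of type $\tw3D_4$ or $\tw4G(3,3,3)$. These two are treated in
Section~\ref{subsec:Weyl}. Let $|\cF|>1$. The symbols of $\cF$ correspond to the
tuples $(A_1,\ldots,A_t)$ of their columns that are neither full nor empty, with
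fixed sizes $k_j$ and fixed $\sigma$. The congruence for $|S|$ forces $t\ge2$.

Let $S'$ arise from $S$ by the move which replaces $(i,l)$ and $(j,l')$ by
$(i+\de,l)$ and $(j-\de,l')$, where $\de=\pm\de_p$. As $l\ne l'$, there is a root of
unity $\eta$ with $\ze^i\eta^l=\ze^{j-\de}\eta^{l'}$. Then also
$\ze^{i+\de}\eta^l=\ze^j\eta^{l'}$. So $S$ and $S'$ have the same $\eta$-core $C$,
and by Proposition~\ref{prop:blocks} they lie in the same block of $\cH_C$.

First let $W=G(m,1,n)$. By Proposition~\ref{prop:conn} the symbols of $\cF$ that are
not frozen lie in one linkage class, and such symbols exist (take intervals). Let
$S$ be frozen, and let $S'$ lie in the same $\fp$-block as $S$ for some $\eta$ and
$\fp$. By Proposition~\ref{prop:blocks}, $S'$ agrees with $S$ in every
$P_p$-invariant column of $S$, so in all columns but at most one. The cells of a
column lie on distinct runners, and $S,S'$ have equally many cells on each runner.
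Hence $S'=S$, and $S$ forms a linkage class by itself.

If $S$ is frozen, then for each $p\mid m$ all $k_j$ but one are divisible by
$|P_p|$. The remaining one is congruent to $1$ modulo $|P_p|$, because
$\sum k_j\equiv1\pmod m$. So the $k_j$ are orthogonal idempotents. Conversely, if
they are, then a tuple is frozen exactly when each $A_j$ is a union of cosets of the
subgroup of order $m/m_j$. Counting these tuples up to rotation gives the stated
number.

Now let $W=G(m,m,n)$. Here $\sum k_j\equiv0\pmod m$. In a frozen tuple every $k_j$
would be divisible by every $|P_p|$, so there is none. The algebra $\cH_C$ is a
crossed product of $\cH_C'$ with a cyclic group, generated by the image of the
standard generator $T_0$ (see \cite{BK02,Ch10}). The orbit sum under $T_0$ of a
block idempotent of $\cH_C'$ is central in $\cH_C$. Therefore, if $S$ and $S'$ lie
in one block of $\cH_C$, each character labelled by $S$ is linked to some character
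labelled by $S'$. Finally, $\cF$ contains a symbol $S_0$ in which $A_1$ is an
interval, since $A_2$ can be chosen with any sum. It has $s(S_0)=1$. By
Proposition~\ref{prop:conn}, all of $\cF$ lies in the class of the single character
labelled by $S_0$.
\end{proof}

\begin{exmp}   \label{exmp:612}
(1) For $G(6,1,2)$, the family with entries $0^41^3$ has $50$ members. The symbol
with columns $A_0=\{0,1,3,4\}$ and $A_1=\{0,2,4\}$ is frozen, and the other $49$
characters form one class. The isolated character is Ennola invariant. So adding
Ennola $d$-ality to the linkage relation does not recover this family.

(2) Let $1<e<m$ be idempotent modulo $m$, and let $i,j\ge0$. Give the entry $0$
multiplicity $m+1-e$, the entries $1,\ldots,i$ multiplicity $m$, and the entry
$i+j+1$ multiplicity $e$. This defines a family of rank $(e-1)(i+1)+ej$ which
splits. So if $m$ is not a prime power, such families exist for all large $n$.
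\end{exmp}

\begin{rem}
If $m$ is a prime power, Proposition~\ref{prop:blocks} shows that the blocks for
$G(m,1,n)$ are exactly the non-empty intersections of families with series. So
Axiom~4.33 of \cite{BMM14} does hold in this case.
\end{rem}

\section{The primitive spetses}   \label{sec:prim}

By (F2) we may assume that $\GG$ is split or of type $\tw2F_4$. The split case is
assumed until Section~\ref{subsec:Weyl}. For $W$ not a Weyl group, we take the
families with $|\cF|>1$, and their distribution into $1$-series, from
\cite[Table~4]{Ma26}. They are determined by $a$, $A$ and $|\cF|$, so they are
stable under Ennola and Galois conjugation. For involutive $W$ we consider only one
family from each pair of dual families.

For $z\in Z$ put $\cF_z=\cF\cap\cP(z)$. This is a block by (F2) and (F3), and
$\rho\in\cF$ lies in it if and only if $h_\rho(z)=\dim V$. Let $\cC$ be the linkage
class containing $\cF_1$.

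\subsection{Counting}
Let $\Phi$ divide $|\GG|$ exactly once, so that the relative Weyl groups at its
roots are cyclic. Let $B\subseteq\cF$ be a block of one of its non-cuspidal series.
By \emph{conjugates} we mean images under Galois automorphisms and under Ennola
twists by elements of $Z$. Let $k$ be the number of conjugates of the series. For
$\rho\in B$ put
$$i_\rho=\#\{\text{conjugates of $\Phi$ dividing }H_\rho\},\qquad
  j_\rho=\#\{z\in Z\mid\rho\in\cP(z)\}.$$
Both numbers can be read off from~\eqref{eq:cyc}.

\begin{lem}   \label{lem:count}
 Assume that $Z$ is generated by the quotients of those $z$ for which $B$ meets
 $\cP(z)$. Then $\cC$ is Ennola stable and contains all $\cF_z$ and all conjugates
 of $B$. These conjugates contain at least
 $$\nu=k\sum_{\rho\in B}\frac1{i_\rho}\Big(1-\frac{j_\rho}{|Z|}\Big)$$
 characters outside $\cP(1)$. In particular $|\cC|\ge|\cF_1|+\nu$.
\end{lem}

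\begin{proof}
If $B$ meets $\cF_z$ and $\cF_{z'}$, then $E_yB$ meets $\cF_{yz}$ and $\cF_{yz'}$ for
every $y\in Z$. So all $\cF_z$ lie in $\cC$. Every conjugate of $B$ meets one of
them. A character $\rho'$ lies in at most $i_{\rho'}$ of the $k$ conjugates, since
the series for a fixed polynomial are disjoint. Now sum $1/i_{\rho'}$ over the
members of the conjugates that are outside $\cP(1)$, and note that $E_y\rho$ lies
in $\cP(1)$ for exactly $j_\rho$ elements $y\in Z$.
\end{proof}

The lemma can be applied again with another polynomial. To count only new
characters, one then omits those $\rho$ for which $H_\rho$ is divisible by a
conjugate of a polynomial already used.

\begin{lem}   \label{lem:three}
 Suppose that $3$ divides $|Z|$ but not $A-a$. If $\cC$ is Ennola stable and
 $|\cF\setminus\cC|\le2$, then $\cC=\cF$.
\end{lem}

\begin{proof}
For $\rho\in\cF$ the polynomial $x^{-a}\Deg(\rho)$ is not a polynomial in $x^3$. So
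$\rho$, $E_\om\rho$ and $E_\om^2\rho$ are distinct, and they cannot all lie in
$\cF\setminus\cC$.
\end{proof}

\begin{exmp}
Let $W=G_{24}$, and let $\Phi$ have the roots $\ze_7,\ze_7^2,\ze_7^4$, so $k=4$. The
parameters $\alpha x^2$ with $\alpha\in\{1,-1,\ze_7,\ze_7^2,\ze_7^4\}$ form a block
in the family with $(a,A)=(1,13)$. By~\eqref{eq:cyc}, $H_\rho$ equals
$$(x^2-1)^3\,\Phi(x)\,\overline\Phi(-x),\qquad (x-1)^3\Phi_2\Phi_4\Phi_7,\qquad
  \Phi_7\Phi_{14},$$
up to sign, for $\alpha=1$, for $\alpha=-1$, and for the other three values,
respectively. The pairs $(i_\rho,j_\rho)$ are $(2,2)$, $(2,1)$ and three times
$(4,0)$. Thus $\nu=4$. As $|\cF_1|=3$ and $|\cF|=7$, we get $\cC=\cF$.
\end{exmp}

\subsection{Families with $\pi(\cF)=1$}   \label{subsec:one}
Let $W$ not be a Weyl group. Each family with three elements has $|\cF_1|=2$, so
$\cF_1$ meets every $\cF_z$ and $\cC$ is Ennola stable. Lemma~\ref{lem:three} then
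settles the three-element families of $G_{14}$, $G_{26}$, $G_{27}$ and $G_{34}$, the
families $(1,11)$ and $(8,22)$ of $G_{25}$, and the family $(1,29)$ of $G_{32}$. Here
and below a family is named by its pair $(a,A)$.

All other families with $\pi(\cF)=1$, except for $(9,69)$ of $G_{32}$, appear in
Table~\ref{tab:count}, which records the outcome of Lemma~\ref{lem:count}. The lower
bound obtained there equals $|\cF|$ in all but eight cases. For $(4,20)$ of $G_{25}$,
$(4,26)$ of $G_{26}$ and $(20,76)$ of $G_{32}$ at most two characters are missing, and
Lemma~\ref{lem:three} applies. We now treat the six families that are left.

\medskip\noindent
\emph{The family $(9,27)$ of $G_{14}$.} The table gives $|\cC|\ge5$. For $d=8$ the four
parameters with exponent $1/2$ form a block, and all four have $H_\rho=x^{12}+1$. So
these characters are cuspidal except at the roots of $x^{12}+1$. The six series at
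these roots are conjugate, and each meets $\cF$ in just four characters. Hence the
block is a linkage class. It does not meet $\cP(1)$, and $|\cF|=9$. So the classes
have sizes $5$ and $4$.

\medskip\noindent
\emph{The family $(6,30)$ of $G_{26}$.} The table covers all series at simple roots of
$|\GG|$ which meet $\cF$. So for $\rho\in\cF\setminus\cC$ the twelve roots of $H_\rho$
lie in $Z=\mu_6$, with multiplicities less than~$3$. Thus $H_\rho=(x^6-1)^2$, and
$\rho$ lies in the $1$-series above the cuspidal character of $Z_3$. This series
meets $\cC$: for $d=9$ the parameter $x$ gives $h(-\om)=2$, and we may twist. It
suffices to show that $\cF$ meets this series in a single block.

The Hecke algebra has type $G(6,2,2)$. Its generators $s,t,u$ have eigenvalues
$\{1,-x\}$, $\{1,-x^3\}$, $\{1,\om x^2,\om^2x^2\}$, and $stu$ is central. The seven
characters in $\cF$ are those on which $stu$ acts by a multiple of $x^3$. They are the
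linear characters
$$(1,-x^3,1),\qquad(-x,1,\om x^2),\qquad(-x,1,\om^2x^2)$$
and four characters of degree $2$, with $stu=\pm\om x^3,\pm\om^2x^3$. The composition
factors of a two-dimensional representation are determined by the eigenvalues of
$s,t,u$ and the scalar $stu$. So modulo $\sqrt{-3}$ the two characters with a minus
sign each decompose into the first linear character and one of the other two. Modulo
$2$ the sign is irrelevant. Hence the seven characters form one block, and $\cC=\cF$.

\medskip\noindent
\emph{The family $(9,69)$ of $G_{32}$.} Consider the $I$-series above the character
$\la=\phi_{2,1}$ of $\Phi_4.G_4$, for which $H_\la=(x^2+1)(x^2-1)^2(x^2-\om)$. The
parameters $\om x^2,\om^2x^2$ form a block in $\cF$, with polynomials
$$(x^2-1)^4(x^2-\om^2)^4(x^2-\om)^2(x^2+1)(x^2+\om^2),\qquad
  (x^2-1)^4(x^4+x^2+1)^3(x^2+1)(x^2+\om).$$
The first character lies in $\cP(\pm1)$ and $\cP(\pm\om)$. As in
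Lemma~\ref{lem:count}, $\cC$ therefore contains all conjugates of this block. The two
polynomials have three and six conjugates, so $|\cC|\ge9=|\cF|$.

\medskip\noindent
\emph{The family $(12,72)$ of $G_{32}$.} One character is missing. In the $I$-series
above $\la=Z_3{:}1^2$ we have $H_\la=(x^2+1)(x^6-1)$, and the parameter $\om x^3$ gives a
member of $\cF$ with $H_\rho=(x^2+1)(x^2-1)^3(x^4+x^2+1)^4$. It lies in $\cP(\om)$, hence
in $\cC$. It is not in $\cP(1)$, nor in a block counted in the table. So $\cC=\cF$.

\medskip\noindent
\emph{The family $(6,66)$ of $G_{32}$.} Again the table covers all series at simple roots
which meet $\cF$. The values $h_\rho(1)=3,2,1,0$ are taken $6,8,6,3$ times on the $23$
characters counted there, and $6,9,6,5$ times on $\cF$. Let $\rho\in\cF\setminus\cC$.
Since $\cC$ is Ennola stable, $h_\rho(z)\in\{0,2\}$ for all $z\in Z$. Now $H_\rho$ has
degree $24$, and its only other possible roots are those of $x^6+1$, each at most
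double. So $H_\rho=(x^{12}-1)^2$. In particular $h_\rho(1)=2$, so $\rho$ is the only
character outside $\cC$, and it is a block by itself in $\cP(I)$.

Let $\gamma$ be the leading coefficient of $\Deg(\rho)$. At $x=I$, \eqref{eq:HL} gives
$8|\gamma|=\chi(1)$ for some $\chi\in\Irr(G_{10})$. At $x=1$, the character $\rho$ lies
above the cuspidal character of $G_4$ or of $Z_3^2$. Their degrees are
$\frac12x^4\Phi_1^2\Phi_3$ and $\frac13x^2\Phi_1^2$ up to roots of unity. Both relative
Weyl groups have order $72$ and character degrees $\psi(1)\le3$. Comparing the lowest
terms at $x=1$ in~\eqref{eq:HL} yields $|\gamma|=\psi(1)/8$ or $2\psi(1)/27$. Hence
$\chi(1)\le3$, and $\chi(1)|\gamma|=\chi(1)^2/8$ is not an integer. This contradicts (F4),
so $\cC=\cF$.

\medskip\noindent
\emph{The family $(6,54)$ of $H_4$.} At most seven characters are missing. The table
covers all series at simple roots. Its first row accounts for all eight members of
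$\cF$ with $h(1)=2$; they come from $\alpha=\ze_5^{\pm2},\ze_{10}^{\pm1}$ and their
conjugates. No member of $\cF$ has $h(1)\in\{1,3\}$. So for $\rho\in\cF\setminus\cC$ the
$16$ roots of $H_\rho$ all have order $3,4,5,6$ or $10$.

None of these roots is simple. Indeed, up to Ennola twists, a simple root would require
a $\Phi$-cuspidal character of $\Phi_3.A_2$, of $\Phi_4.A_1(x^2)$ or of $\Phi_5'.H_2$.
The first two have none, and in the third case $(x-1)^2$ divides $H_\la$. Hence, with
$g=(1+\sqrt5)/2$,
$$H_\rho=\prod_{t\in T}(x^2-tx+1)^2,\qquad T\subset\{0,\pm1,\pm g,\pm g^{-1}\},\quad|T|=4.$$
Let $\gamma$ be the leading coefficient of $\Deg(\rho)$. Evaluating~\eqref{eq:HL} at a
root of $x^2-tx+1$, for $t\in T$, gives
$$\chi_t(1)=|\gamma|\,|W_t|\prod_{t'\in T\setminus\{t\}}(t-t')^{-2}.$$
Here $\chi_t$ is a character of $W_t=G_{22},G_{20},G_{16}$, of order $240,360,600$,
according as $t=0$, $t=\pm1$ or $t$ is irrational. Each $(t-t')^2$ is a rational
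multiple of a unique even power of $g$. As all $\chi_t(1)$ are rational, complementary
pairs in $T$ must give the same power. This leaves only $T=\pm\{0,1,g,-g^{-1}\}$, that is,
$$H_\rho=(\Phi_4\Phi_6\Phi_{10})^2\quad\text{or}\quad(\Phi_3\Phi_4\Phi_5)^2.$$
For irrational $t\in T$ we get $|\gamma|=\chi_t(1)/120$. Also $\chi_t(1)\le2$, since the
corresponding character of $G_{20}$ has degree $3\chi_t(1)\le6$.

The block $B$ of $\rho$ in $\cP(\eta)$, for $\eta$ of order $10$ or $5$ respectively,
thus consists of at most seven characters with the same polynomial $H$. Their Schur
elements are proportional to $1/\chi(1)$. So the leading coefficient in (F4) has absolute
value $\sum_{\chi\in B}\chi(1)^2/120$, a rational number strictly between $0$ and $1$.
This is impossible, and $\cC=\cF$.

\subsection{Families with $\pi(\cF)>1$}   \label{subsec:split}
Up to duality these are the following, now including the Weyl groups.
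$$\begin{array}{ccc|l}
 \pi(\cF)&|\cF|&|\cF_1|&\text{families}\\ \hline
 2&4&2& G_6\,(5,13),\ G_8\,(3,15),\ H_3\,(3,12),\ G_{24}\,(4,17),\ G_{26}\,(3,24),\\
  & & & G_{29}\,(3,27),\ H_4\,(3,42),\ G_{33}\,(8,37),\ G_{34}\,(12,105),\\
  & & & E_7\,(11,52),\ E_8\,(11,94)\\
 3&9&3& G_{14}\,(6,26),\ G_{27}\,(4,36),\ G_{32}\,(10,70),\ G_{34}\,(10,102)\\
 2&12&4& G_{32}\,(8,67),\ G_{34}\,(8,97)\\
 2&16&4& G_{27}\,(6,39)
\end{array}$$
By Lemma~\ref{lem:eps}, $\cC$ has at least $\pi(\cF)$ distinct Ennola twists. So it is
enough to show that $|\cC|\ge|\cF|/\pi(\cF)$. This is clear in the first two rows, as
$\cF_1\subseteq\cC$. In the other three cases we exhibit a block that meets $\cP(1)$ and
has enough members outside it.

For $G_{27}$ and $d=5$, the six parameters with exponent $3/2$ form a block. Two of its
members lie in $\cP(1)$, and four have $H_\rho=x^{15}-1$. So $|\cC|\ge8$. For $G_{32}$ and
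$d=15$, the four parameters with exponent $3/2$ form a block, on which
$(h(1),h(\om),h(\om^2))$ takes the values $(4,3,4)$ and $(3,4,4)$ twice each. So
$|\cC|\ge6$. For $G_{34}$, $d=7$ and exponent $7/2$, the values are $(6,6,3)$ and $(6,3,6)$,
twice each. Twisting this block by $\om$ gives $|\cC|\ge6$.

\subsection{Weyl groups and exceptional twistings}   \label{subsec:Weyl}
We use the degrees and families in \cite{Lu84} and \cite[\S13.9]{Ca85}, and the parameters
in \cite{Lu77,BM93}. Let $W$ be of type $F_4,E_6,E_7$ or $E_8$, and let $\cF$ not be one of
the exceptional families just treated.

If $|\cF|=4$ then $|\cF_1|=3$. For $W\ne E_6$ the degree of the fourth character does not
vanish at $-1$. So it lies in $\cF_{-1}$, which meets $\cF_1$. For $E_6$ it forms a block with
a member of $\cF_1$ in the Coxeter series, with parameters $\pm x^e$.

If $|\cF|=8$ then $|\cF_1|=5$. The other three characters form a block with one member of
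$\cF_1$, with parameters $\{1,-1,\om,\om^2\}x^e$. This block lies in the Coxeter series, except
for the family of $\phi_{1400,8}$ in $E_8$ and its dual, where it lies in the $\ze_{24}$-series.

There remain the families with $21$ and $39$ elements, attached to $\mathfrak S_4$ and
$\mathfrak S_5$. On them $E_{-1}$ acts by $(y,\psi)\mapsto(y,\psi\otimes\mathrm{sgn})$. So
$\cF_1$ and $\cF_{-1}$ meet, and their union has $16$ and $24$ elements, respectively. For $F_4$,
the Coxeter series contains a block with coefficients $\mu_4\cup\mu_3$. It consists of a member
of $\cF_1$ and the five missing characters. For $E_8$, the family meets the series for $d=30$
and $15$, for $d=24$, and for $d=20$ in single blocks, with coefficients $\mu_6\cup\mu_5$,
$\mu_6\cup\mu_4$ and $\mu_5\cup\mu_4$, respectively. Each of these blocks meets
$\cF_1\cup\cF_{-1}$. Together they contain $12+2+1$ characters outside that union. So $\cC=\cF$
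in both cases.

For $\tw3D_4$, the non-trivial family is the union of the two blocks
$\cF_1=\{\phi_{2,1},\phi_{2,2}\}$ and $\cF_{-1}$. They are joined by the block with parameters
$\pm x^3$ in the $\ze_{12}$-series.

For $\tw4G(3,3,3)$, the two non-trivial families have three elements, and $A-a=4$. In each,
$\cF_1$ is a block of size two, with parameters $\om x,\om^2x$ or $-\om x^2,-\om^2x^2$
\cite[Tables~1 and~3]{Ma26}. So Lemma~\ref{lem:three} applies.

For $\tw2F_4$, each of the two families with two elements is a block of the $\ze_{24}$-series,
with coefficients $\ze_8^{\pm3}$. The family with $13$ elements meets the series for the two
factors of $\Phi_{24}$ in blocks with coefficients $\mu_4\cup\{-\om,-\om^2\}$. It meets the
$\Phi_{12}$-series in a block with coefficients $\{\pm1,-\om,-\om^2\}$. These three blocks share
two characters and cover twelve. The last character has degree
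$\frac13x^4\Phi_1^2\Phi_2^2\Phi_{12}\Phi_{24}$, with value $4$ at $x=I$. By (F4) it is not alone
in its block in $\cP(I)$, so it is linked to one of the others.

This completes the proofs of Theorems~\ref{thm:imprim} and~\ref{thm:prim}.
Corollary~\ref{cor:main} follows from them, Example~\ref{exmp:612}(2) and the list in
Section~\ref{subsec:split}.

\section{Tables}   \label{sec:tab}

\subsection{The series used}
For non-real $W$ we take the parameters from \cite[Table~3]{Ma26}. A series is named by its entry
$d$ there. Letters distinguish series with the same $d$, in their printed order. The
corresponding polynomials $H_\la$ are listed in Table~\ref{tab:H}.

One correction is needed. For $G_{32}$, both printed sets with $d=9$ belong to $\Phi=x^3-\om^2$,
and in the second set the entry $+\ze_3^2q^2$ has to be read as $+\ze_3q^2$. As printed, the
parameters do not specialise to distinct roots of unity.

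For $H_3$ and $H_4$ the parameters (see \cite[Tab.~8.3]{BM93}) are as follows. Here
$Y=\{1,\ze_5^2,\ze_5^3\}$ and
$X=\mu_{10}\cup\mu_6\cup\{\om^{\pm1}\ze_5^{\pm1}\}$, with independent signs. For $H_4$, $H_\la$ is
the minimal polynomial of $\ze_d$ over the field of definition; for $H_3$ it is $x+1$ times this
polynomial.
$$\begin{array}{ll}
 H_3,\ d=10:& 1,\ Yx,\ \pm Ix^{3/2},\ Yx^2,\ x^3;\\
 H_4,\ d=30:& 1,\ Yx,\ \pm Ix^{3/2},\ Xx^2,\ \pm Ix^{5/2},\ Yx^3,\ x^4;\\
 H_4,\ d=20:& 1,\ Yx^2,\ (\mu_{10}\cup\mu_4)x^3,\ Yx^4,\ x^6;\\
 H_4,\ d=12:& 1,\ x^4,\ (\mu_6\cup\mu_4)x^5,\ x^6,\ x^{10}.
\end{array}$$

\begin{table}[htb]
\caption{The polynomials $H_\la$, in the form $d\colon H_\la$}   \label{tab:H}
{\small$\begin{array}{c|l}
 G_4,G_6& 3\colon (x-1)(x-\om)\\
 G_8& 3\colon \Phi_3;\quad 8\colon x^2-I\\
 G_{14}& 4\colon \Phi_4;\quad 8\colon (x-\ze_8)(x-\ze_8^3)\\
 G_{24}& 7\colon (x-\ze_7)(x-\ze_7^2)(x-\ze_7^4)\\
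 G_{25}& 4\colon \Phi_1\Phi_4;\quad 9\colon x^3-\om\\
 G_{26}& 4a,4b\colon x^4-1;\quad 9\colon x^3-\om\\
 G_{27}& 4\colon x^4-1;\quad 5\colon (x-1)(x-\ze_5)(x-\ze_5^4)\\
 G_{29}& 3\colon (x^2-1)(x^3-1);\quad 5\colon \Phi_5\\
 G_{32}& 9a\colon (x^3-1)(x^3-\om^2);\quad 9b\colon \Phi_3\cdot(x^3-\om^2);\quad
         15\colon \Phi_5(\om x);\quad 24\colon x^4+\om^2\\
 G_{33}& 5\colon x^5-1;\quad 9\colon (x-1)(x-\om^2)(x^3-\om);\quad 12\colon (x^2+1)(x^4-\om)\\
 G_{34}& 5\colon (x^2-1)(x^5-1);\quad 7\colon \Phi_7;\quad 8\colon x^8-1;\quad
         9a\colon (x^6-1)(x^9-1);\\
       & 9b\colon (x^3-1)^2(x+1)(x+\om^2)(x^3-\om);\quad 9c\colon (x^3-1)(x^9-1)
\end{array}$}
\end{table}

\subsection{The counts}
In each row of Table~\ref{tab:count}, the parameters of the series $d$ with exponent $e$ form a
single block $B\subseteq\cF$, and $B$ satisfies the hypothesis of Lemma~\ref{lem:count}. We give
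$k$, the pairs $(i_\rho,j_\rho)$ with their multiplicities as exponents, and the resulting bound.
A second or third row for the same family lists only the new characters. A star marks the
families for which the bound is smaller than $|\cF|$; they are treated in
Section~\ref{subsec:one}.

{\small
\begin{longtable}{cc|ccr|l|l|l}
\caption{Lower bounds for $|\cC|$}\label{tab:count}\\
$W$&$(a,A)$&$d$&$e$&$k$&$(i_\rho,j_\rho)$&$|\cF_1|+\nu$&$|\cF|$\\ \hline\hline
\endfirsthead
$W$&$(a,A)$&$d$&$e$&$k$&$(i_\rho,j_\rho)$&$|\cF_1|+\nu$&$|\cF|$\\ \hline\hline
\endhead
$G_4$&$(1,5)$&3&1&4&$(2,2)(4,0)$&$2+1$&3\\
 &$(4,8)$&3&0&4&$(2,2)(2,1)(4,0)$&$3+2$&5\\ \hline
$G_6$&$(1,11)$&3&1&8&$(2,2)^4(4,0)^3$&$8+14$&22\\
 &$(10,14)$&3&0&8&$(4,4)(8,0)$&$2+1$&3\\ \hline
$G_8$&$(1,11)$&3&1&4&$(2,2)^3$&$3+3$&6\\
 &$(2,14)$&8&1&2&$(1,2)^2(2,0)$&$3+3$&6\\
 &$(6,18)$&3&0&4&$(1,3)(1,2)(1,1)^2(4,0)^2$&$7+11$&18\\ \hline
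$G_{14}$&$(1,23)$&4&1&3&$(1,3)^4(1,2)^2(2,0)^8$&$13+22$&\\
 & &8&1&6&$(2,2)^4(2,1)^2(4,0)^4$&$\quad+19$&54\\
 &$(9,27)$&4&$1/2$&3&$(3,3)^4$&$3+2$&$9^*$\\ \hline
$H_3$&$(1,9)$&10&2&4&$(2,2)(4,0)^2$&$2+2$&4\\ \hline
$G_{24}$&$(1,13)$&7&2&4&$(2,2)(2,1)(4,0)^3$&$3+4$&7\\ \hline
$G_{25}$&$(2,16)$&9&2&2&$(1,1)^3$&$5+4$&9\\
 &$(4,20)$&4&1&3&$(1,2)^2(1,1)(2,0)^2$&$7+7$&$15^*$\\
 &$(6,21)$&9&1&2&$(1,3)(2,0)$&$2+1$&3\\
 &$(12,24)$&4&0&3&$(1,3)(1,1)^2(3,0)$&$5+5$&10\\ \hline
$G_{26}$&$(1,17)$&9&2&4&$(2,2)^3$&$5+4$&9\\
 &$(2,22)$&$4a$&2&3&$(1,4)^2(1,2)$&$5+4$&9\\
 &$(4,26)$&$4b$&2&3&$(2,2)^4$&$6+4$&$12^*$\\
 &$(6,30)$&9&1&4&$(1,2)^3(1,1)^3(4,0)^3$&$17+21$&\\
 & &$4a$&1&3&$(1,3)^2$&$\quad+3$&$49^*$\\
 &$(11,31)$&$4b$&1&3&$(1,4)^2(1,2)$&$5+4$&9\\
 &$(21,33)$&9&0&4&$(2,6)(2,3)(4,0)$&$3+2$&5\\ \hline
$G_{27}$&$(1,29)$&5&2&12&$(4,4)^2(4,2)^2(8,0)^4$&$6+12$&18\\
 &$(3,33)$&4&2&3&$(3,3)^2$&$3+1$&4\\ \hline
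$G_{29}$&$(1,19)$&5&3&4&$(2,2)^3$&$3+3$&6\\
 &$(5,31)$&3&2&4&$(2,2)^3$&$3+3$&6\\
 &$(6,34)$&5&2&4&$(1,3)(1,2)(1,1)^2(4,0)^4$&$9+13$&22\\
 &$(12,36)$&3&1&4&$(2,4)(2,2)$&$3+1$&4\\ \hline
$H_4$&$(1,29)$&30&3&4&$(2,2)(4,0)^2$&$2+2$&4\\
 &$(2,38)$&20&4&2&$(1,2)(2,0)^2$&$2+2$&4\\
 &$(6,54)$&30&2&4&$(1,2)(1,1)(1,0)^8(2,0)^4(4,0)^4$&$16+46$&\\
 & &20&3&2&$(1,1)^2(2,0)^2$&$\quad+4$&\\
 & &12&5&1&$(1,1)^2$&$\quad+1$&$74^*$\\ \hline
$G_{32}$&$(2,46)$&24&3&3&$(1,4)^2(1,2)$&$5+4$&9\\
 &$(3,51)$&$9a$&3&4&$(2,6)(4,0)$&$2+1$&3\\
 &$(4,56)$&15&2&6&$(2,4)^2(2,2)^3$&$7+8$&15\\
 &$(5,61)$&$9b$&3&12&$(2,4)(2,2)(4,0)$&$6+9$&15\\
 &$(6,66)$&24&2&3&$(1,3)^2(1,1)^4(3,0)^2$&$16+15$&\\
 & &$9a$&2&4&$(1,2)^3$&$\quad+8$&$42^*$\\
 &$(12,72)$&$9b$&2&12&$(1,4)(1,2)(2,2)(2,1)(2,0)$&$17+27$&$45^*$\\
 &$(15,75)$&15&1&6&$(1,5)(1,3)(1,2)^2(1,1)^2(6,0)^4$&$14+26$&40\\
 &$(20,76)$&24&1&3&$(1,4)^2(1,2)(2,0)^2$&$7+7$&$15^*$\\
 &$(25,77)$&$9b$&1&12&$(2,4)(4,0)$&$4+5$&9\\
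 &$(30,78)$&$9a$&0&4&$(2,6)(2,3)(4,0)$&$3+2$&5\\
 &$(40,80)$&15&0&6&$(2,4)^2(2,2)^3$&$7+8$&15\\ \hline
$G_{33}$&$(1,17)$&9&4&4&$(2,2)(4,0)$&$2+1$&3\\
 &$(3,27)$&5&6&2&$(1,2)(1,1)$&$3+1$&4\\
 &$(4,32)$&9&3&4&$(1,2)(1,1)(2,0)^3$&$7+8$&15\\
 &$(10,38)$&12&2&2&$(1,2)(2,0)$&$2+1$&3\\ \hline
$G_{34}$&$(4,80)$&7&4&6&$(2,4)^2(2,2)^3$&$7+8$&15\\
 &$(5,85)$&5&4&6&$(2,6)(2,2)^2$&$5+4$&9\\
 &$(6,90)$&8&4&3&$(1,4)^2(1,2)$&$5+4$&9\\
 &$(9,99)$&$9a$&3&4&$(2,6)(2,3)$&$3+1$&4\\
 &$(11,103)$&$9b$&3&12&$(2,4)(4,2)$&$5+4$&9\\
 &$(13,107)$&5&3&6&$(1,4)^2(1,2)^3(1,1)$&$15+21$&36\\
 &$(15,111)$&7&3&6&$(1,5)(1,3)(1,2)^2(1,1)^2(6,0)^6$&$16+28$&44\\
 &$(18,108)$&$9c$&3&4&$(2,6)(2,3)$&$3+1$&4\\
 &$(28,116)$&8&2&3&$(1,6)(1,2)^2$&$5+4$&9\\
 &$(31,119)$&5&2&6&$(2,4)^2(2,2)^3$&$7+8$&15\\
 &$(57,123)$&5&1&6&$(3,6)(3,3)$&$3+1$&4\\ \hline
\end{longtable}}

\end{document}
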